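\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\begin{center}
{\Large \bf From tilting objects to convex bodies \\
-- associahedra in a general framework}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Every positive point of a cluster algebra, of finite or infinite type, is
shown to define a canonical convex set having the clusters as vertices, the
mutations as edges and the cluster variables as facets. The distance from a
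vertex to a facet is the entropy of a Laurent expansion. It follows that a
cluster monomial is determined by the barycentre of its exponents, and that
the superunitary region is always a contractible manifold with boundary.
\end{abstract}

\section{Introduction}

A tilting object turns a triangulated category into an abelian one: the
quotient is the module category of the endomorphism algebra
\cite{BMR,KR,KZ}. A triangulated category usually has many tilting objects,
and one would like to know how they are arranged. For cluster categories
they correspond to the clusters of a cluster algebra \cite{BMRRT,CK}. In
Dynkin type they are the vertices of a polytope, the generalised
associahedron of Chapoton, Fomin and Zelevinsky \cite{CFZ}.

There are now many constructions of this polytope, for instance
\cite{HPS,AHL}. In infinite type the $g$-vectors still span a fan
\cite{GHKK}, and polytopes of submodules provide convex functions on it
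\cite{BKT,Fei}. The $g$-vector fan depends on an initial cluster, that is,
on the choice of one abelian quotient.

In this article we give a construction which singles out no cluster and
works in every type. It starts from a point $p$ at which all cluster
variables are positive. In the tangent space at $p$ we impose, for each
cluster variable $z$, the inequality
$$ d\log z\,(v)\ \leq\ \log z(p). $$
Our main result says that the cluster complex is a part of the face
structure of the resulting convex set, and that the logarithmic
differentials span a simplicial fan. The vertices and the edge lengths are
given by closed formulas. The only deep input is positivity of Laurent
expansions \cite{LS,GHKK}. Our main tool is the classical identity of Gibbs
between free energy and entropy, applied to such an expansion. As far as we
know, it has not been used in this way before. In spirit, the closest
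predecessor is Penner's convex hull construction for surfaces \cite{Pe}.

The main application concerns the region where all cluster variables are at
least one. Gunawan and Muller \cite{GM} have proved that in finite type it is
homeomorphic to the generalised associahedron. We show that in any type it
is a closed ball with a closed part of the boundary removed.

The central question about the arrangement of tilting objects is the
reachability conjecture: if some tilting object is connected to its shift by
mutations, then any two tilting objects should be connected by mutations.
We have not been able to prove this, and our results are more modest. We do
obtain a distance from a cluster which some mutation always decreases. But
the descent need not terminate, and the last example shows that our axioms
alone cannot imply connectedness.
\bigskip

The plan of the article is the following.

Section 2 sets up the framework and proves Theorem \ref{entropy}, which
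recognises the members of a cluster by a linear equation.

Section 3 is devoted to the main result, Theorem \ref{main}.

Section 4 treats barycentres, the superunitary region (Theorem \ref{super}),
cluster categories and dilogarithm identities, and gives examples.

Section 5 asks to what extent the convex set consists of cluster faces only,
and characterises the finite case.

\section{Positive systems and entropy}

We first isolate the two properties of cluster algebras that we need, and
then prove our main tool.

\subsection{Basics on positive systems}

Let $\mathcal F$ be a field of rational functions in $n\geq 1$ variables
over $\mathbf Q$.

\begin{defn}
Let $\TT$ be a non-empty set of $n$-element subsets of $\mathcal F$, each of
which generates $\mathcal F$. The members of $\TT$ are called {\em clusters}
and their elements are called {\em variables}. We call $\TT$ a {\em positive
system} if the following conditions hold:
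\begin{enumerate}
\item[(P)] Every variable is a Laurent polynomial with non-negative integer
coefficients in every cluster.
\item[(E)] For every cluster $t$ and every $x\in t$ there is a cluster
$t_x=(t\setminus\{x\})\cup\{x'\}$ such that $xx'$ is a Laurent polynomial in
$t\setminus\{x\}$ whose coefficients have sum at least two.
\end{enumerate}
\end{defn}

Passing from $t$ to $t_x$ is called {\em mutation}. We do not assume that
any two clusters are connected by mutations. A set of variables is {\em
compatible} if it is contained in a cluster. A {\em cluster monomial} is a
product of non-negative powers of the members of a compatible set.

The clusters of a skew-symmetrisable cluster algebra with trivial
coefficients form a positive system. Here (E) is the exchange relation.
Condition (P) is the Laurent phenomenon \cite{FZ} together with the
positivity theorem, proved in \cite{LS} for skew-symmetric matrices and in
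\cite{GHKK} in general.

\begin{lem}\label{monomial}
If a variable $z$ is a Laurent monomial with coefficient one in a cluster
$t$, then $z\in t$.
\end{lem}

\begin{proof}
Write $z=\prod_{x\in t}x^{a_x}$. Fix $x\in t$ and put $f=xx'$. In the
cluster $t_x$, the variable $z$ is a Laurent monomial times $f^{a_x}$. By
(E), $f$ is not a unit of the ring of Laurent polynomials over $\Z$. Hence
(P) forces $a_x\geq 0$.

Let $s$ be a cluster containing $z$. Then $z$ is a unit of the Laurent ring
of $s$, and hence so is every $x$ with $a_x>0$. By (P), such an $x$ is a
Laurent monomial in $s$ with coefficient one. By the first paragraph its
exponents are non-negative, so its total degree in $s$ is at least one.
Since $z$ has degree one in $s$, it equals one of the $x$.
\end{proof}

Assigning positive real values to the members of one cluster gives, by (P),
a positive value to every variable. Such an assignment is a {\em positive
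point}. The set $M$ of positive points does not depend on the cluster. For
each $t$, the functions $\log x$ with $x\in t$ identify $M$ with $\R^n$; we
call this the {\em chart of $t$}. Changes of chart are smooth by (P), so $M$
is a manifold. The origin of the chart of $t$ is denoted by $p_t$. In each
chart, the logarithm of each variable is convex, since it is the logarithm
of a sum of exponentials of linear functions.

\subsection{How to belong to a cluster}

Fix $p\in M$ and let $V$ be the tangent space of $M$ at $p$. For a variable
or a cluster monomial $z$ we write
$$\xi_z=(d\log z)_p\in V^*.$$
The $\xi_x$ with $x\in t$ form a basis of $V^*$. We denote the dual basis of
$V$ by $\partial^t_x$, and put
$$ v_t=\sum_{x\in t}\log x(p)\,\partial^t_x,\qquad
H_t(z)=\log z(p)-\xi_z(v_t). $$

\begin{thm}\label{entropy}
Let $z$ be a variable and $t$ a cluster. Write $z=m_1+\dots+m_N$, where the
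$m_j$ are Laurent monomials in $t$ with coefficient one, repetitions being
allowed. Put $\pi_j=m_j(p)/z(p)$. Then
$$H_t(z)=-\sum_{j=1}^N\pi_j\log\pi_j.$$
In particular $H_t(z)\geq 0$, with equality if and only if $z\in t$.
\end{thm}

\begin{proof}
The function $\log m_j$ is linear in the chart of $t$. Hence
$d\log m_j(v_t)=\log m_j(p)$. Since $\xi_z=\sum_j\pi_j\,d\log m_j$ and
$\sum_j\pi_j=1$, we get
$$H_t(z)=\sum_j\pi_j\bigl(\log z(p)-\log m_j(p)\bigr)
=-\sum_j\pi_j\log\pi_j.$$
All $\pi_j$ are positive. So the sum is non-negative, and it vanishes if and
only if $N=1$. By Lemma \ref{monomial}, this means $z\in t$.
\end{proof}

\section{The convex set attached to a positive point}

We keep the positive point $p$ and define the closed convex set
$$P_p=\{\,v\in V\mid \xi_z(v)\leq\log z(p)\mbox{ for all variables }z\,\}.$$
It is not asserted to be bounded. For a compatible set $S$, let $P_p(S)$ be
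the subset where equality holds for all $z\in S$, and let
$C_S\subseteq V^*$ be the cone spanned by the $\xi_z$ with $z\in S$. The
{\em normal cone} of a face consists of the linear forms which attain their
maximum over $P_p$ at every point of the face.

\begin{thm}\label{main}
Let $\TT$ be a positive system, for example the set of clusters of any
skew-symmetrisable cluster algebra, and let $p$ be a positive point. Then:
\begin{enumerate}
\item For each compatible set $S$, the set $P_p(S)$ is a face of $P_p$ of
dimension $n-|S|$, with normal cone $C_S$.
\item For each cluster $t$ we have $P_p(t)=\{v_t\}$, and $v_t\in P_p(S)$ if
and only if $S\subseteq t$.
\item Near $v_t$, the set $P_p$ is a simplicial cone. The edges at $v_t$ are
the $n$ segments from $v_t$ to
$$v_{t_x}=v_t-H_t(x')\,\partial^t_x\qquad (x\in t).$$
\item For compatible sets $S$ and $S'$ we have
$C_S\cap C_{S'}=C_{S\cap S'}$. Thus the cones $C_S$ form a simplicial fan
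realising the complex of compatible sets.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{entropy}, every $v_t$ lies in $P_p$, and the inequality of
$z$ is an equality at $v_t$ exactly when $z\in t$. The equations with
$z\in t$ determine $v_t$. This proves (2).
\medskip

{\bf Claim (1).} $v_{t_x}=v_t-H_t(x')\,\partial^t_x$, and $H_t(x')>0$.

The forms $\xi_y$ with $y\in t\setminus\{x\}$ agree on $v_t$ and $v_{t_x}$.
Hence $v_{t_x}=v_t-c\,\partial^t_x$ for some $c\in\R$. Since $xx'$ does not
involve $x$, we have $\xi_{x'}(\partial^t_x)=-1$. Therefore
$$\log x'(p)=\xi_{x'}(v_{t_x})=\xi_{x'}(v_t)+c,$$
that is, $c=H_t(x')$. The expansion of $x'$ in $t$ has $N\geq 2$ by (E), so
$c>0$.
\medskip

{\bf Claim (2).} Assertions (1) and (3) hold.

The inequalities with $z\in t$ say that $P_p$ is contained in the cone
$v_t-\sum_{x\in t}\R_{\geq0}\,\partial^t_x$. On the other hand, $P_p$
contains the simplex spanned by $v_t$ and the $v_{t_x}$. By Claim (1), this
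simplex is a neighbourhood of $v_t$ in the cone. So $P_p$ and the cone
coincide near $v_t$.

Let $S\subseteq t$. Then $P_p(S)$ is the face on which $\sum_{z\in S}\xi_z$
is maximal. Near $v_t$ it is spanned by the directions $-\partial^t_x$ with
$x\in t\setminus S$, so it has dimension $n-|S|$. A form $\xi$ is maximal at
$v_t$ if and only if $\xi(\partial^t_x)\geq 0$ for all $x\in t$. It is
constant on $P_p(S)$ if and only if $\xi(\partial^t_x)=0$ for
$x\notin S$. Together these conditions say $\xi\in C_S$.

The edge $P_p(t\setminus\{x\})$ consists of points $v_t-c\,\partial^t_x$.
The inequality of $x$ gives $c\geq0$, and that of $x'$ gives
$c\leq H_t(x')$. Both end points belong to $P_p$.
\medskip

{\bf Claim (3).} Assertion (4) holds.

Choose clusters $t\supseteq S$ and $t'\supseteq S'$. Let
$\xi=\sum_{z\in S}a_z\xi_z$ with $a_z\geq 0$, and assume $\xi\in C_{S'}$. By
(1), $\xi$ is maximal both at $v_t$ and at $v_{t'}$. Hence
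$$0=\xi(v_t)-\xi(v_{t'})=\sum_{z\in S}a_zH_{t'}(z).$$
By Theorem \ref{entropy}, every $z$ with $a_z>0$ belongs to $t'$. So
$\sum a_z\xi_z$ is the expansion of $\xi$ in the basis given by $t'$. As
$\xi\in C_{S'}$, every such $z$ belongs to $S'$. Thus $\xi\in C_{S\cap S'}$.
The other inclusion is clear.
\end{proof}

The construction involves no choice besides $p$. So a group of automorphisms
of $\mathcal F$ which permutes the clusters and fixes $p$ acts linearly on
$P_p$ and on the fan, through its differentials at $p$.

\section{More on the convex set}

\subsection{Barycentres and descent}

Let $m$ be a cluster monomial and $t$ a cluster. The {\em barycentre} of $m$
with respect to $t$ is the average of the exponent vectors in the Laurent
expansion of $m$, each one counted as often as its coefficient says.

\begin{cor}\label{bary}
Fix a cluster $t$. Different cluster monomials have different barycentres.
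The barycentre of $m$ has no negative coordinate if and only if $m$ is a
product of members of $t$.
\end{cor}

\begin{proof}
For $p=p_t$, the barycentre is the coordinate vector of $\xi_m$ in the basis
given by $t$. If $m=\prod_{z\in S}z^{a_z}$, then
$\xi_m=\sum_{z\in S}a_z\xi_z$. Both statements now follow from Theorem
\ref{main}(4).
\end{proof}

At an arbitrary $p$, the same argument shows that the quotient of two
different cluster monomials has no critical point on $M$.

For clusters $s$ and $t$ put $D(t,s)=\sum_{z\in s}H_t(z)$. By Theorem
\ref{entropy}, this number is non-negative and vanishes only for $t=s$.

\begin{cor}\label{descent}
If $t\neq s$, then $D(t_x,s)<D(t,s)$ for some $x\in t$.
\end{cor}

\begin{proof}
Put $\xi=\sum_{z\in s}\xi_z$. By Theorem \ref{main}(3),
$$D(t_x,s)=D(t,s)+H_t(x')\,\xi(\partial^t_x).$$
By Theorem \ref{main}(4), $\xi\notin C_t$. So $\xi(\partial^t_x)<0$ for some
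$x$.
\end{proof}

\subsection{The superunitary region}

Following \cite{GM}, the {\em superunitary region} is the closed set
$$K=\{\,q\in M\mid z(q)\geq 1\mbox{ for all variables }z\,\}.$$
By definition, $q\in K$ if and only if $0\in P_q$. For a compatible set $S$,
let $K(S)$ be the part of $K$ on which all members of $S$ have value one.

Fix a cluster $t$, and use its chart to identify $M$ and all its tangent
spaces with $\R^n$. Then the vertex $v_t$ of $P_q$ is the vector $q$ itself.

\begin{lem}\label{translate}
For every $q\in M$ we have $q-P_q\subseteq K$.
\end{lem}

\begin{proof}
Let $v\in P_q$ and let $z$ be a variable. Convexity of $\log z$ gives
$\log z(q-v)\geq\log z(q)-(d\log z)_q(v)\geq 0$.
\end{proof}

Let $\Delta$ be the simplex spanned by $0$ and the unit vectors $e_x$, and
let $\Sigma$ be its facet opposite to $0$.

\begin{thm}\label{super}
There are a closed subset $E\subseteq\Sigma$ and a homeomorphism
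$K\rightarrow\Delta\setminus E$ which preserves every coordinate hyperplane
of the chart of $t$.

Consequently, for every compatible set $S$, including the empty set, $K(S)$
is a contractible topological manifold with boundary, of dimension $n-|S|$.
\end{thm}

\begin{proof}
The set $K$ lies in the non-negative orthant, and it contains $0=p_t$ by
(P). For $q\in K$, let $\Delta_q$ be the simplex spanned by $0$ and the
vectors $H_t(x')e_x$, the entropies being taken at $q$. It is a
neighbourhood of $0$ in the orthant. By Theorem \ref{main}(3), $P_q$ contains
$q-\Delta_q$. It also contains $0$, and hence $(1-c)(q-\Delta_q)$ for
$0\leq c\leq1$. So Lemma \ref{translate} gives
\begin{equation}\label{cone}
cq+(1-c)\Delta_q\ \subseteq\ K\qquad(q\in K,\ 0\leq c\leq 1).
\end{equation}
In particular, $K$ is star-shaped with centre $0$. For $\omega\in\Sigma$ put
$$r(\omega)=\sup\{\lambda\geq0\mid\lambda\omega\in K\}\in(0,\infty].$$

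{\bf Claim:} $r$ is continuous.

For $0<\lambda<\infty$, the set
$\{\omega\mid r(\omega)\geq\lambda\}=\{\omega\mid\lambda\omega\in K\}$ is
closed. So $r$ is upper semicontinuous.

Now let $0<\lambda<\mu<r(\omega)$ and put $q=\mu\omega$. Choose
$0\leq c<\lambda/\mu$ so close to $\lambda/\mu$ that
$(\lambda-c\mu)\omega\in\frac12(1-c)\Delta_q$. Let $\omega'\in\Sigma$ be
close to $\omega$. The coordinate of $\lambda\omega'-cq$ at $x$ is positive
if $\omega_x>0$, and it equals $\lambda\omega'_x\geq0$ if $\omega_x=0$.
Moreover, this vector is close to $(\lambda-c\mu)\omega$. Hence it lies in
$(1-c)\Delta_q$. By (\ref{cone}), $\lambda\omega'\in K$, that is,
$r(\omega')\geq\lambda$. So $r$ is lower semicontinuous, which proves the
claim.
\medskip

Put $E=r^{-1}(\infty)$, $\varphi(\lambda)=\lambda/(1+\lambda)$ and
$\varphi(\infty)=1$. The function $\varphi\circ r$ is continuous and positive
on the compact set $\Sigma$. Therefore
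$$\lambda\omega\ \longmapsto\
\frac{\varphi(\lambda)}{\varphi(r(\omega))}\,\omega$$
is a homeomorphism from $K$ onto $\Delta\setminus E$, and it preserves the
coordinate hyperplanes.

Given $S$, choose $t\supseteq S$. Then $K(S)$ corresponds to an open
star-shaped subset of a closed simplex of dimension $n-|S|$.
\end{proof}

\subsection{Cluster categories}

Let $\mathcal C$ be the cluster category of a finite acyclic quiver over the
complex numbers. By \cite{CK}, the cluster character is a bijection from the
indecomposable rigid objects of $\mathcal C$ to the cluster variables, and it
identifies basic tilting objects with clusters. So Theorem \ref{main} gives:

\begin{cor}
Each tilting object $T$ of $\mathcal C$ defines a convex set $P_{p_T}$ in
which all basic tilting objects are vertices and all indecomposable rigid
objects are facets. Incidence means being a direct summand.
\end{cor}

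The inequalities can be read off in the abelian quotient
$\mathcal C/\add T$. Let $Z$ be indecomposable and rigid, and let
$N=\Ext^1(T,Z)$ be its image, viewed as a module over $\End(T)$. By
\cite{Pa}, the expansion of its cluster variable is
$\sum_e\chi(\Gr_eN)\,x^{g+Be}$. Here $\Gr_eN$ is the variety of submodules of
dimension vector $e$, and $g$ and $B$ are the index of $Z$ and the exchange
matrix of $T$, with suitable signs. Hence the inequality of $Z$ is
$$\langle g+B\bar e,\,v\rangle\leq\log\sum_e\chi(\Gr_eN),\qquad
\bar e=\frac{\sum_e\chi(\Gr_eN)\,e}{\sum_e\chi(\Gr_eN)}.$$
So the normal vector is the index, corrected by the mean dimension vector of
a submodule. By Corollary \ref{bary}, it determines $Z$.

\subsection{Dilogarithms}

In a cluster algebra, write the exchange relation as
$x_kx_k'=\prod_jx_j^{[b_{kj}]_+}+\prod_jx_j^{[-b_{kj}]_+}$, where
$(d_ib_{ij})$ is skew-symmetric, and put $y_k=\prod_jx_j^{b_{kj}}$. By
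Theorem \ref{entropy}, the corresponding edge has length
$$H_t(x_k')=\log(1+y_k)-\frac{y_k\log y_k}{1+y_k}.$$
The form $\Omega=\sum_{i<j}d_ib_{ij}\,d\log x_i\wedge d\log x_j$ is invariant
under mutation \cite{GSV}. Its contraction with $\partial^t_{x_k}$ is
$d_k\,d\log y_k$. Letting $p$ vary, Theorem \ref{main}(3) becomes
$$\iota_{v_t-v_{t_{x_k}}}\Omega=d_k\,H_t(x_k')\,d\log y_k
=2d_k\;dL\Bigl(\frac{y_k}{1+y_k}\Bigr),$$
where $L$ is the Rogers dilogarithm. Along a closed sequence of mutations the
left hand sides add up to zero. So the sum of the terms
$d_kL(y_k/(1+y_k))$ is constant on $M$. This is the constancy in the
dilogarithm identities of Nakanishi \cite{Na}. Here it expresses that an edge
path of $P_p$ closes up.

\subsection{Other examples}

\begin{enumerate}
\item In type $A_2$ the variables are $x$, $y$, $(1+y)/x$, $(1+x+y)/xy$ and
$(1+x)/y$. At $x=y=1$ we get the pentagon
$$a\leq0,\quad b\leq0,\quad -a+\tfrac b2\leq\log2,\quad
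-\tfrac23(a+b)\leq\log3,\quad \tfrac a2-b\leq\log2.$$

\item For the Kronecker quiver the variables satisfy
$x_{j-1}x_{j+1}=x_j^2+1$ for $j\in\Z$. The positive points are
$$x_j=\frac{\cosh((j-s)\ell)}{\sinh\ell}\qquad(s\in\R,\ \ell>0).$$
For $v=a\,\partial_s+b\,\partial_\ell$, the inequality of $x_j$ reads
$$\bigl((j-s)b-\ell a\bigr)\tanh((j-s)\ell)-b\coth\ell\ \leq\ \log x_j.$$
Dividing by $|j|$ and passing to the limit gives $b\leq\ell$ on $P_p$.
Solving two consecutive equations shows that for $j\rightarrow\pm\infty$ the
vertices tend to $(a,b)=(\mp\gamma/\ell,\ell)$, where
$\gamma=\ell\coth\ell-\log(2\sinh\ell)>0$. So the infinite chain of edges is
closed up by one further edge, on the line $b=\ell$, which belongs to no
variable.
\end{enumerate}

\section{Partial converse}

Theorem \ref{main} produces a face from every compatible set. The Kronecker
example shows that there may be other faces. This does not happen in the
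finite case, which can be recognised from $P_p$ as well as from $K$.

\begin{thm}\label{finite}
For a positive system $\TT$ and a positive point $p$, the following
conditions are equivalent:
\begin{enumerate}
\item Some mutation class of clusters is finite.
\item $\TT$ is finite.
\item $P_p$ is a polytope.
\item $K$ is compact.
\end{enumerate}
In this case all clusters are connected by mutations, the $P_p(S)$ are all
the non-empty faces of $P_p$, and $K$ is a closed ball.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2),(3)$. Let $\mathcal D$ be a finite mutation class and
$\xi\in V^*$. Choose $t\in\mathcal D$ with $\xi(v_t)$ maximal. By Theorem
\ref{main}(3), $\xi(\partial^t_x)\geq0$ for all $x\in t$, so $\xi\in C_t$.
Thus the cones $C_t$ with $t\in\mathcal D$ cover $V^*$, and Theorem
\ref{main}(4) gives $\TT=\mathcal D$. Moreover, every linear form attains its
maximum over $P_p$ at some $v_t$. So $P_p$ is the convex hull of the $v_t$.
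Every non-empty face contains some $v_t$, and hence is of the form $P_p(S)$.

$(3)\Rightarrow(2)$ holds since the $v_t$ are distinct vertices, and
$(2)\Rightarrow(1)$ is trivial.

$(2)\Rightarrow(4)$. We work in the chart of $t$. At any $q\in M$, the
coordinate of $\partial^s_x$ at $y\in t$ is a weighted mean of the exponents
of $x$ in the expansion of $y$ in the cluster $s$. The number $H_s(x')$ is at
most the logarithm of the number of terms of $x'$, counted with
multiplicity. So the edges of $P_q$, and therefore its diameter, are bounded
independently of $q$. For $q\in K$, both $0$ and $q$ lie in $P_q$. Hence $K$
is bounded. By Theorem \ref{super}, it is a closed ball.

$(4)\Rightarrow(2)$. Each $p_s$ lies in $K$ and gives positive integer values
to the members of $t$. A compact set contains only finitely many such points.
By Lemma \ref{monomial}, $s$ is the set of variables with value one at $p_s$.
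So the $p_s$ are pairwise distinct.
\end{proof}

For cluster algebras, this recovers the existence of generalised associahedra
\cite{CFZ}, and the compactness of $K$ together with the finiteness of the
number of positive integral friezes \cite{GM}, without using root systems or
the classification of finite type.
\medskip

{\bf Example.} In the infinite case the axioms do not imply connectedness.
Take the cluster algebra of the Markov quiver, in which every exchange
relation has the form $xx'=y^2+z^2$. The element
$$h=\frac{x^2+y^2+z^2}{xyz}=\frac{x+x'}{yz}$$
is invariant under mutation. So it is a Laurent polynomial with positive
coefficients in every cluster. All cluster variables are homogeneous of
degree one, and $h$ has degree $-1$. Hence the substitution
$\sigma:(x,y,z)\mapsto(h^2x,h^2y,h^2z)$ sends $h$ to $h^{-1}$, is an
involution of $\mathcal F$, and sends every cluster variable $w$ to $h^2w$.

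Each $h^2w$ has a positive Laurent expansion in every original cluster.
Applying $\sigma$ gives the remaining cases of (P). So the original clusters
together with their images under $\sigma$ form a positive system. It has two
mutation classes, whose variables have degrees $1$ and $-1$. Up to
normalisation, these are the plain and the notched triangulations of the
once punctured torus \cite{FST}.

By Theorem \ref{main}, both classes lie on one convex set. Starting in one
class, Corollary \ref{descent} decreases the distance to a cluster of the
other class forever, without reaching it. A proof of the reachability
conjecture along these lines would have to use the sequence of mutations from
a tilting object to its shift to exclude a second class. We do not know how
to do this.

\end{document}
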